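# Optimal total variation rates for the moving averaged modulus wavelet transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Sheu and Wu proved a quantitative central limit theorem for the moving average, over a window of length $T=2^J$, of a power or the logarithm of the modulus of the analytic wavelet transform of a stationary Gaussian process. Except for even integer powers, their rate is a negative power of $\log T$, in a smooth metric. We prove the rate $T^{-1/2}$ for every power and for the logarithm. It holds in multivariate total variation whenever the limiting covariance is invertible. We also weaken their condition $2\alpha+\beta\ge1$ to $2\alpha+\beta>1/2$, find a change of rate at $2\alpha+\beta=2/3$, and prove matching lower bounds. The main tools are a dimension-free bound of the Hellinger distance by the Stein discrepancy, and a Breuer–Major estimate for functions with less than one derivative.

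## 1. Introduction

### Setting

We work in the setting of [LSW].

* The wavelet $\psi=\psi_R+i\psi_I\in L^1\cap L^2$ is analytic: $\widehat{\psi_I}=-i\,\mathrm{sgn}\cdot\widehat{\psi_R}$. Moreover $\widehat{\psi_R}(\lambda)=C_\psi(\lambda)|\lambda|^\alpha$, where $\alpha>0$ and $C_\psi$ is bounded, continuous and nonzero at $0$. Put $\psi_j=2^{-j}\psi(2^{-j}\cdot)$.
* The real stationary Gaussian process $X$ has integrable spectral density $f_X(\lambda)=C_X(\lambda)|\lambda|^{\beta-1}$, where $0<\beta\le1$ and $C_X$ is bounded and continuous. If $\beta<1$, then $C_X(0)>0$.
* The window $\phi\ne0$ is real and integrable, with $\widehat\phi\in L^1\cap L^2$.
* Either $A(r)=r^\nu$ with $\nu>0$, or $A(r)=\ln r$, which we call the case $\nu=0$.

Fix scales $j_1,\dots,j_d$ with $X\star\psi_{j_m}\not\equiv0$, and times $t_1,\dots,t_d$. For $T=2^J\ge2$ let
$$F_m=T^{-1/2}\int\phi(t_m-t/T)\Big(A(|X\star\psi_{j_m}(t)|)-\mathbb EA(|X\star\psi_{j_m}(t)|)\Big)dt .$$
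Let $N$ be a centered Gaussian vector with the same covariance matrix $\Sigma_T$ as $F=(F_1,\dots,F_d)$. Put $\theta=2\alpha+\beta$.

The smooth Wasserstein distance $d_{\mathcal H_2}$ of [LSW] uses test functions $h$ for which $h$, its first derivatives and their Lipschitz constants are bounded by $1$. The Hellinger distance is given by $d_H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$. We have
$$\max(d_{\rm Kol},\tfrac12d_{\mathcal H_2})\le d_{\rm TV}\le d_H .$$

### Previous results

The main theorem of [LSW] assumes $\theta\ge1$. It bounds $d_{\mathcal H_2}(F,N)$ by $O(2^{-J/2})$ for $\nu=2,4,\dots$, by $O(J^{-\nu/2-1/4+\varepsilon})$ for other $\nu>0$, and by $O(J^{-1/4})$ for the logarithm. Its Kolmogorov bounds are the cube roots of these. I know of no later improvement for this model. The closest general results are as follows.

For Gaussian sequences with covariance $\rho$ and functions of Hermite rank two in the Gaussian Sobolev space $\mathbb D^{1,4}$, Nourdin, Nualart and Peccati [NNP] prove the one-dimensional total variation bound
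$$Cn^{-1/2}\Big[\Big(\sum_{|k|\le n}|\rho(k)|\Big)^{1/2}+\Big(\sum_{|k|\le n}|\rho(k)|^{4/3}\Big)^{3/2}\Big].$$
This has order $n^{-1/2}$ only for summable $\rho$. Nualart and Zhou [NZ] obtain $Cn^{-1/2}(\sum_{|k|\le n}|\rho(k)|^{3/2})^2$ for functions in $\mathbb D^{6,8}$. In our setting the covariance need not be integrable, even when $\theta\ge1$. Also, on $\mathbb R^2$ we have $|x|^\nu\notin\mathbb D^{1,4}$ for $0<\nu\le1/2$, and $\ln|x|\notin\mathbb D^{1,2}$. For irregular functions in continuous time, Maini, Rossi and Zheng [MRZ] obtain logarithmic rates.

In several dimensions, Malliavin–Stein bounds control the convex distance [NPY]. The total variation bounds known to me need further input: finite Fisher information [LNP], or regularity of the kind enjoyed by vectors of multiple integrals [NPS, HMP].

### New results

Put
$$r_T=\begin{cases}T^{-1/2},&\theta>2/3,\\ T^{-1/2}\ln T,&\theta=2/3,\\ T^{3/2-3\theta},&1/2<\theta<2/3.\end{cases}$$

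**Theorem 1.** Let $\theta>1/2$ and $\nu\ge0$. Then $\Sigma_T$ converges to a matrix $\Sigma_\infty$.

(a) If $\Sigma_\infty$ is invertible, then $d_{\rm TV}(F,N)\le d_H(F,N)\le Cr_T$.

(b) $\Sigma_\infty$ is invertible if $d=1$. It is also invertible if $f_X>0$ a.e. and the pairs $(j_m,t_m)$ are distinct.

(c) If $\theta>3/4$, then $d_{\mathcal H_2}(F,N)\le C2^{-J/2}$, whether or not $\Sigma_\infty$ is invertible.

For example, for the modulus $A(r)=r$ with $d=1$ and $\theta\ge1$, the Kolmogorov bound $J^{-1/4+\varepsilon}$ of [LSW] becomes the total variation bound $2^{-J/2}$. The condition $\theta>1/2$ cannot be weakened, since otherwise the variance of $F_m$ diverges (see the end of Section 5).

**Theorem 2.** Let $d=1$. In each of the following cases there is $c>0$ such that $\min(d_{\rm Kol},d_{\mathcal H_2})(F,N)\ge cr_T$ for all large $T$.

(a) $1/2<\theta\le2/3$ and $\phi\ge0$, for every $\nu\ge0$.

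(b) $\theta>2/3$ and $\int\phi^3\ne0$, for all $\nu\ge0$ outside a locally finite set that depends on $X,\psi,j_1$.

(c) $\int\phi^3\ne0$, for any given $\nu\ge0$, $\psi$ and $j_1$, and a suitable $X$ with $\beta=1$.

Lower bounds for $d>1$ follow by taking marginals. Theorem 1 is a case of a general Breuer–Major bound, Theorem 4 below. The passage to total variation rests on the following inequality, which assumes no density.

**Theorem 3.** Let $F,\xi$ be random vectors in $\mathbb R^d$ and $\sigma$ a random $d\times d$ matrix, with $S^2=\mathbb E|\sigma|^2+\mathbb E|\xi|^2<\infty$. Suppose that for every Schwartz function $\varphi$,
$$\mathbb E[F\varphi(F)-\nabla\varphi(F)]=\mathbb E[\sigma\nabla\varphi(F)+\xi\varphi(F)].$$
Then $d_H(F,N(0,I_d))\le12S$.

**Notation.** We write $|\cdot|$ for Euclidean, Hilbert and Hilbert–Schmidt norms, $\|\cdot\|_q$ for $L^q$ norms, and $\|\cdot\|_{S_q}$ for Schatten norms. The standard Gaussian measure is $\gamma$, the Ornstein–Uhlenbeck semigroup is $P_t$, and $u^{[l]}$ is the Hermite component of degree $l$ of $u\in L^2(\gamma)$. The Malliavin derivative and divergence are $D$ and $\delta$; see [Nu, Ch. 1]. On $\mathbb R^d$ we have $\delta v=x\cdot v-\operatorname{div}v$, applied to matrices row by row. We use the standard bounds
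$$\|\delta u\|_2^2\le\|u\|_2^2+\|Du\|_2^2,\qquad \|\delta u\|_2^2\le2\|Du\|_2^2\ \text{ if }\mathbb Eu=0. \tag{1}$$

## 2. Stein kernels and the Hellinger distance

**Proof of Theorem 3.** We interpolate along the Ornstein–Uhlenbeck semigroup, as in [NPS, LNP], and add a stopping time.

Let $K_t(x,y)$ be the Mehler kernel of $P_t$ with respect to $\gamma$. It is a Schwartz function of $y$, and differentiation gives
$$(y-\nabla_y)K_t=e^{t}\nabla_xK_t,\qquad \nabla_yK_t=e^{-t}(x-\nabla_x)K_t .$$
Define the smooth functions
$$p_t(x)=\mathbb EK_t(x,F),\qquad m_t(x)=\mathbb E[\sigma K_t(x,F)],\qquad n_t(x)=\mathbb E[\xi K_t(x,F)].$$
Thus $p_t\gamma$ is the law of $e^{-t}F+\sqrt{1-e^{-2t}}N'$, with $N'$ an independent standard Gaussian vector. The hypothesis gives $\nabla p_t=e^{-2t}\delta m_t+e^{-t}n_t$.

Put $q=1+p$ and $v=m/q$. Since $\delta m=q\,\delta v-v\nabla p$,
$$(I+e^{-2t}v)\frac{\nabla p}{q}=e^{-2t}\delta v+e^{-t}\frac nq. \tag{2}$$
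Put $B=|m|^2/q=q|v|^2$. By Cauchy–Schwarz,
$$\int B_t\,d\gamma\le\mathbb E|\sigma|^2,\qquad\int |n_t|^2q_t^{-1}\,d\gamma\le\mathbb E|\xi|^2. \tag{3}$$

Fix $0<\varepsilon<R$, and let $Y$ be a stationary Ornstein–Uhlenbeck process. Evaluate all these functions at $(t,x)=(R-s,Y_s)$, for $0\le s\le R-\varepsilon$. Then $p,q,m$ are continuous martingales. The function $(m,q)\mapsto|m|^2/q$ is convex, so $B$ is a submartingale. By Itô's formula its drift is $2q|\nabla v|^2$. Localization and (3) give
$$2\int_\varepsilon^R\!\!\int q_t|\nabla v_t|^2\,d\gamma\,dt\le\mathbb E|\sigma|^2. \tag{4}$$
Where $|v|\le\frac12$, (2) gives $|\nabla p|^2/q^2\le8(e^{-4t}|\delta v|^2+e^{-2t}|n|^2/q^2)$. Using $q\ge1$, (1), (3) and (4), we get
$$\int_\varepsilon^R\!\!\int_{\{|v_t|\le1/2\}}\frac{|\nabla p_t|^2}{q_t^2}\,d\gamma\,dt\le6\,\mathbb E|\sigma|^2+4\,\mathbb E|\xi|^2. \tag{5}$$

Let $\Phi(p)=\frac{1+p}2-1-\ln\frac{1+p}2$. For $p\ge0$,
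$$\Phi''=q^{-2},\qquad|\Phi'|\le\tfrac12,\qquad\tfrac1{16}(\sqrt p-1)^2\le\Phi(p)\le q/2 .$$
The lower bound follows from $x-1-\ln x\ge(\sqrt x-1)^2$.

Let $E$ be the event that $|v|\ge\frac12$ at some time $s\le R-\varepsilon$. Let $\tau$ be the first such time, with $\tau=R-\varepsilon$ off $E$. Optional stopping gives
$$\mathbb E[\Phi(p_\varepsilon(Y_{R-\varepsilon}));E]\le\tfrac12\mathbb E[q|_{s=\tau};E]\le2\,\mathbb E[B|_{s=\tau}]\le2\,\mathbb E|\sigma|^2 .$$
The same expectation over the complement of $E$ is at most $\mathbb E\Phi(p|_{s=\tau})$. By Itô's formula and Fatou's lemma, this is at most $\int\Phi(p_R)d\gamma$ plus the left side of (5). Hence
$$\int\Phi(p_\varepsilon)\,d\gamma\le8S^2+\tfrac12\int|p_R-1|\,d\gamma .$$
The last term tends to $0$ as $R\to\infty$, so $d_H(p_\varepsilon\gamma,\gamma)^2\le128S^2$. Let $\varepsilon\to0$ and use the lower semicontinuity of $d_H$ under weak convergence. ∎

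Applying Theorem 3 under a tilted measure bounds conditional expectations.

**Lemma 1.** Let $F_m=\delta V_m\in\mathbb D^{1,2}$, let $\Gamma_{mk}=\langle V_m,DF_k\rangle$, and put $S=\|\Gamma-I\|_2$. For every centered $G\in\mathbb D^{1,2}\cap L^4$ and every $\Lambda>0$,
$$\|\mathbb E[G\mid F]\|_2\le C\Big(\Lambda S+\big\|(\langle V_m,DG\rangle)_{m}\big\|_2+\Lambda^{-1}\|G\|_4^2\Big),$$
where $C$ is an absolute constant.

*Proof.* Let $L=1+\frac14(\sin(G/\Lambda)-\mathbb E\sin(G/\Lambda))$, which lies in $[\frac12,\frac32]$. By duality,
$$\mathbb E[LF\varphi(F)]=\mathbb E[L\Gamma\nabla\varphi(F)]+\mathbb E[\langle V,DL\rangle\varphi(F)].$$
So Theorem 3 applies under $L\,d\mathbb P$, with $\sigma=\Gamma-I$ and $\xi=\langle V,DL\rangle/L$. It also applies under $\mathbb P$, with $\xi=0$. The two laws of $F$ are therefore within Hellinger distance $C(S+\Lambda^{-1}\|\langle V,DG\rangle\|_2)$.

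Their density ratio is $\mathbb E[L\mid F]\in[\frac12,\frac32]$, so $\|\mathbb E[L\mid F]-1\|_2$ obeys the same bound. Multiply by $4\Lambda$ and use $|G-\Lambda\sin(G/\Lambda)|\le G^2/\Lambda$. ∎

## 3. A Breuer–Major bound for rough even functions

Let $\mathfrak H$ be the real Hilbert space of $u\in L^2(\mathbb R;\mathbb C)$ with $u(-\lambda)=\overline{u(\lambda)}$, and let $W$ be an isonormal process over $\mathfrak H$. For $1\le m\le d$ let $h_m:\mathbb R^n\to\mathfrak H$ be a linear isometry, and put $(h_m(t)x)(\lambda)=e^{it\lambda}(h_mx)(\lambda)$. Define stationary Gaussian processes $Z_m$ by $x\cdot Z_m(t)=W(h_m(t)x)$. Set
$$g(\lambda)=\sum_{m,i}|(h_me_i)(\lambda)|^2,\qquad\rho_{km}(r)=h_k(0)^*h_m(r),\qquad\Delta_{km}(r)=(1-\|\rho_{km}(r)\|_{\rm op})^{1/2}.$$
Fix $2<p\le4$ and $2/p<s<1$. Call a function $u$ on $\mathbb R^n$ *regular* if $u\in L^q(\gamma)$ for all $q<\infty$ and $\sum_l l^s\|u^{[l]}\|_2^2<\infty$. We assume the following.

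* **(H1)** $g\in L^p(\mathbb R)$. Since $g\in L^1$, this gives $g\in L^2$ and $\rho_{km}\in L^2$.
* **(H2)** $\int|\rho_{km}(r)|^2\Delta_{km}(r)^{-\mu}dr<\infty$ for all $k,m$ and all $\mu<1$.
* **(H3)** The functions $f_1,\dots,f_d$ are centered, even and regular.
* **(H4)** The weights $w_m\in L^1(\mathbb R)$ satisfy $\|w_m\|_2\le C_0$ and $\omega:=\max_m\|w_m\|_\infty\le C_0$.

Section 4 shows that (H2) is automatic for $n=1$ and for analytic wavelet transforms. Define
$$F_m=\int w_m(t)f_m(Z_m(t))\,dt,\qquad\mathcal K=\sum_m\int|w_m(t)|\,h_m(t)h_m(t)^*dt,\qquad\kappa=\omega+\operatorname{Tr}\mathcal K^3 .$$
Let $\Sigma$ be the covariance matrix of $F$, and let $N\sim N(0,\Sigma)$.

**Theorem 4.** Under (H1)–(H4), $\|F\|_4\le C$ and
$$d_{\mathcal H_2}(F,N)\le C(\kappa+\|\mathcal K\|_{S_4}^2). \tag{6}$$
If moreover $\Sigma\ge c_0I$ with $c_0>0$, then
$$d_H(F,N)\le C\kappa,\qquad\big|\mathbb E[F\varphi(F)-\Sigma\nabla\varphi(F)]\big|\le C\kappa\|\nabla\varphi(F)\|_2 \tag{7}$$
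for every $\varphi\in C^1$ whose gradient has polynomial growth. The constants depend on the weights only through $C_0$ and $c_0$.

### 3.1 Three estimates

We abbreviate $h_t=h_m(t)$ and $Z_t=Z_m(t)$ when the index is clear. Let $E$ be a separable Hilbert space, $l\ge2$, and $\xi(t)\in E\otimes(\mathbb R^n)^{\otimes l}$. Then
$$\Big|\int(I\otimes h_t^{\otimes l})\xi(t)\,dt\Big|^2\le\iint|\rho_{mm}(t'-t)|^2|\xi(t)||\xi(t')|\,dt\,dt'\le C\int|\xi(t)|^2dt. \tag{8}$$
In particular $\|\mathcal K\|_{S_2}\le C$, so $\omega\le\kappa\le C$.

The first lemma follows an argument of Nourdin and Nualart [NN].

**Lemma 2.** Let $2\le q<\infty$ and $u\in L^q(\gamma)$, with $u^{[0]}=u^{[1]}=0$. For deterministic $\eta\in L^1\cap L^2(\mathbb R;E)$,
$$\Big\|\int\eta(t)u(Z_t)\,dt\Big\|_q\le C\|\eta\|_2\|u\|_q .$$

*Proof.* Put $u_2=\sum_{l\ge2}\nabla^2u^{[l]}/(l(l-1))$. Meyer's inequalities and multiplier theorem [Nu, §§1.4–1.5] give $\|\nabla^iu_2\|_q\le C\|u\|_q$ for $i\le2$. The integral equals $\delta^2\Psi$, where $\Psi=\int\eta(t)\otimes h_t^{\otimes2}u_2(Z_t)\,dt$. Meyer's inequalities also give $\|\delta^2\Psi\|_q\le C\sum_{i\le2}\|D^i\Psi\|_q$. By (8),
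$$|D^i\Psi|^2\le C\int|\eta(t)|^2|\nabla^iu_2(Z_t)|^2dt .$$
Apply Minkowski's inequality in $L^{q/2}$. ∎

This proves $\|F\|_4\le C$. It also shows that replacing $f_m$ by $P_\varepsilon f_m$ changes $F$ by $o(1)$ in every $L^q$ as $\varepsilon\to0$. The replacement does not increase the norms in (H3), and (6) and (7) pass to the limit. **We may therefore assume that all derivatives of the $f_m$, and of the functions $u,u'$ below, lie in every $L^q(\gamma)$.** Our constants will involve only the norms in the definition of regularity.

Fix $s'\in(2/p,s)$, so that $s'>1/2$. A regular $u$ satisfies $\|u-P_tu\|_2\le Ct^{s/2}$. Interpolating with $L^4$ gives $q_0>2$ such that $\|u-P_tu\|_{q_0}\le Ct^{s'/2}$. Put $u_0=P_1u$, and for $l\ge1$ put
$$u_l=P_{4^{-l}}u-P_{4^{1-l}}u=P_{4^{-l}}(u-P_{3\cdot4^{-l}}u).$$
Since $\|\nabla P_tv\|_{q_0}\le Ct^{-1/2}\|v\|_{q_0}$,
$$\|u_l\|_{q_0}\le C2^{-ls'},\qquad\|\nabla u_l\|_{q_0}\le C2^{l(1-s')}. \tag{9}$$
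Define $q_1<\infty$ by $1/q_0+1/q_1=1/2$.

The next two lemmas exploit the smoothing effect of time integration, which is studied in other forms in [MRZ, AK].

**Lemma 3.** There is $\mu<1$ with the following property. Let $u,u'$ be regular and suppose $\Delta=\Delta_{mm}(t'-t)>0$. Then for $\Psi\in\mathbb D^{1,q_1}$,
$$\big|\mathbb E[\partial_iu(Z_t)\,\partial_ju'(Z_{t'})\,\Psi]\big|\le C\Delta^{-\mu}(\|\Psi\|_{q_1}+\|D\Psi\|_{q_1}).$$

*Proof.* Normalize the last factor to be $1$. Expand $u=\sum u_l$ and $u'=\sum u'_{l'}$. By symmetry it suffices to treat $l'\le l$. By Hölder's inequality and (9), the $(l,l')$ term is at most $C2^{(l+l')(1-s')}$.

The Gram matrix of $(h_t,h_{t'})$ has least eigenvalue $\Delta^2$. So there is $e\in\mathfrak H$ with $h_t^*e=e_i$, $h_{t'}^*e=0$ and $|e|\le1/\Delta$. Integration by parts in the direction $e$ rewrites the $(l,l')$ term as
$$\mathbb E\big[u_l(Z_t)\,\partial_ju'_{l'}(Z_{t'})\,(W(e)\Psi-\langle e,D\Psi\rangle)\big].$$
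This is at most $C2^{(l+l')(1-s')}2^{-l}/\Delta$ in absolute value. With $\mu=2(1-s')\in(0,1)$, the sum of all terms is at most $C\sum_l2^{l\mu}\min(1,2^{-l}/\Delta)\le C\Delta^{-\mu}$. ∎

**Lemma 4.** There is $\mu<1$ with the following property. Let $u,u'$ be even and regular, let $\eta\in L^1\cap L^2(\mathbb R)$, and suppose $\Delta=\Delta_{km}(r)>0$. Then
$$\operatorname{Var}\Big(\int\eta(t)\,u(Z_k(t))\,u'(Z_m(t+r))\,dt\Big)^{1/2}\le C\Delta^{-\mu}\|\eta\|_2 .$$

*Proof.* Let $\mathbf Z_t=(Z_k(t),Z_m(t+r))$, and let $H_t\subset\mathfrak H$ be the corresponding $2n$-dimensional subspace. Let $\vartheta(t)$ be the norm of the orthogonal projection from $H_0$ to $H_t$.

A unit vector $e\in H_0$ satisfies $|e(\lambda)|^2\le2g(\lambda)/\Delta^2$. Put $p'=p/(p-1)$. Interpolation between $L^1$ and $L^p$ gives $(\int|e(\lambda)|^4d\lambda)^{1/2}\le C\Delta^{-p'}$. Applying Plancherel's theorem to the products of the elements of an orthonormal basis of $H_0$, we obtain
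$$\|\vartheta\|_2\le C\Delta^{-p'} .$$

We use Gebelein's inequality. If $U$ is a function of $\mathbf Z_0$ with no chaos components of orders $1,\dots,l-1$, and $U'$ is a function of $\mathbf Z_t$, then $|\operatorname{Cov}(U,U')|\le\vartheta(t)^l\|U\|_2\|U'\|_2$. This holds because conditional expectation acts on each chaos as a tensor power of the projection.

For an even function $\Psi$ on $\mathbb R^{2n}$, write $c(t)=\operatorname{Cov}(\Psi(\mathbf Z_0),\Psi(\mathbf Z_t))$. Then
$$|c(t)|\le\vartheta(t)^2\|\Psi(\mathbf Z_0)\|_2^2,\qquad|c(t)|\le C\,|\mathbb E\mathbf Z_0\mathbf Z_t^{\mathsf T}|\,\vartheta(t)\,\|\nabla\Psi(\mathbf Z_0)\|_2^2 .$$
The first bound is the case $l=2$. For the second, use $\operatorname{Cov}(U,U')=\int_0^\infty e^{-v}\mathbb E\langle DU,P_vDU'\rangle dv$, and apply the case $l=1$ to the partial derivatives of $\Psi$, which are odd and hence centered. The function $t\mapsto|\mathbb E\mathbf Z_0\mathbf Z_t^{\mathsf T}|$ is bounded in $L^2$, uniformly in $r$.

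For $\varepsilon=2^{-l}$ put $\Psi_\varepsilon=P_{\varepsilon^2}u\otimes P_{\varepsilon^2}u'$. By (9) and Hölder's inequality,
$$\|(u\otimes u'-\Psi_\varepsilon)(\mathbf Z_0)\|_2\le C\varepsilon^{s'},\qquad\|\nabla\Psi_\varepsilon(\mathbf Z_0)\|_2\le C\varepsilon^{s'-1}.$$
Use the first covariance bound for $u\otimes u'-\Psi_\varepsilon$ and the second for $\Psi_\varepsilon$. By Young's inequality, the standard deviation in the lemma is at most
$$C\|\eta\|_2\big(\varepsilon^{s'}\Delta^{-p'}+\varepsilon^{s'-1}\Delta^{-p'/2}\big).$$
Take $\varepsilon\asymp\Delta^{p'/2}$. This gives $\mu=p'(1-s'/2)$, which is less than $1$ because $s'>2/p$. ∎

### 3.2 Proof of Theorem 4

**Step 1: decomposition of the Stein matrix.** Put
$$b_m=\sum_{l\ge2}\frac{\nabla f_m^{[l]}}l,\qquad c_m=\nabla b_m,\qquad a_m=\sum_{l\ge2}\frac{\nabla^2f_m^{[l]}}{l-1}.$$
Then $f_m=\delta b_m$ and $\nabla f_m=\delta a_m$. The field $b_m$ is odd, while $a_m$ and $c_m$ are even and take values in the symmetric matrices. The entries of all three are regular, with norms controlled by those of $f_m$. This follows from Meyer's inequalities and multiplier theorem for the $L^q$ norms, and from the Hermite expansion for the remaining norm.

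Define
$$V_m=\int w_mh_tb_m(Z_t)\,dt,\qquad\mathcal A_m=\int w_mh_ta_m(Z_t)h_t^*\,dt,\qquad\mathcal C_m=\int w_mh_tc_m(Z_t)h_t^*\,dt .$$
Then $F_m=\delta V_m$ and $DV_m=\mathcal C_m$. The matrix $\Gamma_{mk}=\langle V_m,DF_k\rangle$ satisfies
$$\mathbb E[F\varphi(F)]=\mathbb E[\Gamma\nabla\varphi(F)],\qquad\mathbb E\Gamma=\Sigma. \tag{10}$$
Fix $m,k$, and write $V=V_m$, $\mathcal C=\mathcal C_m$, $\mathcal A=\mathcal A_k$. The identity $\nabla f_k=\delta a_k$ and the product rule for $\delta$ give
$$\Gamma_{mk}=\delta(\mathcal AV)+\operatorname{Tr}(\mathcal{AC}).$$

Write $\mathcal A=\bar{\mathcal A}+\tilde{\mathcal A}$ and $\mathcal C=\bar{\mathcal C}+\tilde{\mathcal C}$, where bars denote expectations. Write $V=\bar{\mathcal C}W+\tilde V$, where $\bar{\mathcal C}W$ is the first chaos component of $V$. Then
$$\Gamma_{mk}-\Sigma_{mk}=G+\delta U+\big(\operatorname{Tr}\mathcal{AC}-\mathbb E\operatorname{Tr}\mathcal{AC}\big), \tag{11}$$
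where $G=\delta(\bar{\mathcal A}\bar{\mathcal C}W)$ and $U=\mathcal AV-\bar{\mathcal A}\bar{\mathcal C}W$.

The operators $\bar{\mathcal A},\bar{\mathcal C}$ lie between $-C\mathcal K$ and $C\mathcal K$. Their Schatten norms are therefore at most $C$ times those of $\mathcal K$. For a deterministic bounded operator $Q$ from $\mathfrak H$ to a Hilbert space, put
$$\|Q\|_w^2=\sum_l\int w_l(t)^2|Qh_l(t)|^2dt\le\omega\operatorname{Tr}(Q\mathcal KQ^*).$$
Hölder's inequality for Schatten norms and (H1) give
$$\|\bar{\mathcal A}\|_w+\|\bar{\mathcal C}\|_w\le C\kappa,\qquad\|h_k(t)^*\|_w\le C\omega. \tag{12}$$
By parity, the functions that define $\tilde V,\tilde{\mathcal A},\tilde{\mathcal C}$ have no Hermite components of degree $0$ or $1$. Lemma 2 therefore gives, for every $q<\infty$ and with Hilbert–Schmidt norms inside,
$$\|Q\tilde V\|_q+\|Q\tilde{\mathcal A}\|_q+\|Q\tilde{\mathcal C}\|_q\le C_q\|Q\|_w. \tag{13}$$

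**Step 2: a fourth moment bound.** We claim that
$$\mathbb E\operatorname{Tr}\tilde{\mathcal A}^4+\mathbb E\operatorname{Tr}\tilde{\mathcal C}^4\le C\omega^2. \tag{14}$$
We use an elementary case of the noncommutative Burkholder–Gundy inequality [PX], and include its proof.

Realize $W$ as the value at time $1$ of a cylindrical Brownian motion $(W_v)$, with coordinates $W_v^l$ and filtration $(\mathcal F_v)$. For each $t$, write the Itô representation
$$a_k(Z_t)-\mathbb Ea_k(Z_t)=\sum_{i=1}^n\int_0^1\xi_i(v,t)\,dW_v(h_te_i).$$
By the Burkholder–Davis–Gundy inequality, $\Xi_t=\sum_i\int_0^1|\xi_i(v,t)|^2dv$ satisfies $\mathbb E\Xi_t^2\le C$.

The martingale $M_v=\mathbb E[\tilde{\mathcal A}\mid\mathcal F_v]$ has the form $dM_v=\sum_lB_l(v)\,dW_v^l$, with self-adjoint $B_l(v)$. For $x\in\mathfrak H$, (8) gives
$$\sum_l|B_l(v)x|^2=\Big|\int w_k\sum_i(h_te_i)\otimes(h_t\xi_i(v,t)h_t^*x)\,dt\Big|^2\le C\int w_k^2\sum_i|\xi_i(v,t)|^2\,|h_t^*x|^2dt .$$
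Hence $\mathcal Q=\int_0^1\sum_lB_l(v)^2dv$ satisfies $0\le\mathcal Q\le C\int w_k^2\,\Xi_th_th_t^*dt$. By (8) again, $\mathbb E\operatorname{Tr}\mathcal Q^2\le C\int w_k^4\le C\omega^2$.

Now apply Itô's formula, together with $\operatorname{Tr}(MBMB)\le\operatorname{Tr}(M^2B^2)$ and $M_v^2\le\mathbb E[M_1^2\mid\mathcal F_v]$. This gives
$$\mathbb E\operatorname{Tr}M_1^4\le6\,\mathbb E\int_0^1\sum_l\operatorname{Tr}(M_v^2B_l(v)^2)\,dv\le6\,\mathbb E\operatorname{Tr}(M_1^2\mathcal Q).$$
The left side is finite because $w_k\in L^1$. By Cauchy–Schwarz, $\mathbb E\operatorname{Tr}M_1^4\le36\,\mathbb E\operatorname{Tr}\mathcal Q^2$. The same argument applies to $\tilde{\mathcal C}$, and (14) follows.

**Step 3: the remainder in (11).** We show that
$$\|\Gamma_{mk}-\Sigma_{mk}-G\|_2\le C\kappa. \tag{15}$$
The trace term is
$$\operatorname{Tr}\mathcal{AC}=\int dr\int w_k(t)w_m(t+r)\operatorname{tr}\big[a_k(Z_k(t))\,\rho_{km}(r)\,c_m(Z_m(t+r))\,\rho_{km}(r)^{\mathsf T}\big]dt .$$
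We have $\|w_k(\cdot)w_m(\cdot+r)\|_2\le C\omega$. By Minkowski's inequality in $r$, Lemma 4 and (H2), its standard deviation is at most $C\omega$.

The vector $U$ is odd in $W$, hence centered. By (1) it remains to bound $\|DU\|_2$. Put $Y_t=h_k(t)^*V$. Then
$$DU=\bar{\mathcal A}\tilde{\mathcal C}+\tilde{\mathcal A}\bar{\mathcal C}+\tilde{\mathcal A}\tilde{\mathcal C}+\mathcal R,\qquad\mathcal R=\int w_k(t)\sum_i\big(h_k(t)\,\partial_ia_k(Z_k(t))Y_t\big)\otimes h_k(t)e_i\,dt .$$
The first two terms have $L^2$ norm at most $C\kappa$, by (12) and (13). The third has $L^2$ norm at most $C\omega$, by (14).

For $\mathcal R$, put $y_t=\omega+|\bar{\mathcal C}h_k(t)|$. By (12) and (13),
$$\|Y_t\|_q+\|DY_t\|_q\le C_qy_t,\qquad\int w_k^2y_t^2\,dt\le C\kappa^2 .$$
Expand $\mathbb E|\mathcal R|^2$ as a double integral. Apply Lemma 3, taking for $\Psi$ the product of a coordinate of $Y_t$ and a coordinate of $Y_{t'}$. By (H2) and Young's inequality,
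$$\mathbb E|\mathcal R|^2\le C\iint|w_k(t)|y_t\,|w_k(t')|y_{t'}\,\frac{|\rho_{kk}(t'-t)|^2}{\Delta_{kk}(t'-t)^{\mu}}\,dt\,dt'\le C\kappa^2 .$$
This proves (15).

**Step 4: the main term.** Let $Q=\bar{\mathcal A}\bar{\mathcal C}+\bar{\mathcal C}\bar{\mathcal A}$, so that $\|Q\|_{S_{3/2}}\le C\kappa^{2/3}$. The variable $G$ lies in the second chaos, and $DG=QW$. Therefore
$$\|G\|_4\le C|Q|\le C\|\mathcal K\|_{S_4}^2\le C\kappa^{2/3}. \tag{16}$$
For each $l$,
$$\langle V_l,DG\rangle=\delta(QV_l)+\operatorname{Tr}(Q\bar{\mathcal C}_l)+\operatorname{Tr}(Q\tilde{\mathcal C}_l).$$
Hölder's inequality gives $\|Q\bar{\mathcal C}_l\|_{S_1}\le C\kappa$, which bounds the middle term. It also gives $\|Q\|_w^2\le\omega\|Q\|_{\rm op}\|Q\|_{S_{3/2}}\|\mathcal K\|_{S_3}\le C\kappa^2$. By (1) and (13), $\|\delta(QV_l)\|_2\le C(|Q\bar{\mathcal C}_l|+\|Q\|_w)$. By Lemma 2, $\|\operatorname{Tr}(Q\tilde{\mathcal C}_l)\|_2\le C\|Q\|_w$. Hence
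$$\|\langle V_l,DG\rangle\|_2\le C\kappa. \tag{17}$$

**Step 5: conclusion.** By (15) and (16),
$$\|\Gamma-\Sigma\|_2\le C(\kappa+\|\mathcal K\|_{S_4}^2)\le C\kappa^{2/3}.$$
Here $\Gamma$ is the usual Malliavin–Stein matrix. The bound $d_{\mathcal H_2}(F,N)\le C\|\Gamma-\Sigma\|_2$ of [NP, Theorem 6.1.2], applied to mollified test functions, gives (6).

Now suppose $\Sigma\ge c_0I$. Apply Lemma 1 to $\Sigma^{-1/2}F$, with $\Lambda=\kappa^{1/3}$. By (16) and (17),
$$\|\mathbb E[G\mid F]\|_2\le C\big(\kappa^{1/3}\kappa^{2/3}+\kappa+\kappa^{-1/3}\kappa^{4/3}\big)\le C\kappa .$$
Together with (15), this gives $\|\mathbb E[\Gamma\mid F]-\Sigma\|_2\le C\kappa$. In (10) we may replace $\Gamma$ by $\mathbb E[\Gamma\mid F]$. The second bound in (7) follows by Cauchy–Schwarz. The first follows from Theorem 3 applied to $\Sigma^{-1/2}F$. ∎

## 4. Proof of Theorem 1

Take $n=2$, and let $\sigma_m^2$ be the variance of $\operatorname{Re}X\star\psi_{j_m}(0)$. Put
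$$h_me_1=\sigma_m^{-1}\widehat{\psi_R}(2^{j_m}\cdot)\sqrt{f_X},\qquad h_me_2=-i\,\mathrm{sgn}\cdot h_me_1 .$$
These two vectors are orthonormal, and $\sigma_mZ_m(t)$ consists of the real and imaginary parts of $X\star\psi_{j_m}(t)$. Let $f_m$ be $A(\sigma_m|x|)$ minus its mean, and let $w_m(t)=T^{-1/2}\phi(t_m-t/T)$. Then $F$ is the vector of Theorem 4, and (H4) holds with $\omega\le CT^{-1/2}$.

Let $u_m$ be the restriction of $\sqrt2\,h_me_1$ to $(0,\infty)$. It is a unit vector in $L^2((0,\infty);\mathbb C)$. The processes $\zeta_m=X\star\psi_{j_m}/(\sqrt2\sigma_m)$ are jointly circular complex Gaussian, with
$$\varrho_{km}(r):=\mathbb E\,\zeta_m(r)\overline{\zeta_k(0)}=\int_0^\infty e^{ir\lambda}u_m\overline{u_k}\,d\lambda,\qquad\|\rho_{km}(r)\|_{\rm op}=|\varrho_{km}(r)| .$$

**(H1).** The function $g$ is integrable, bounded on $|\lambda|\ge1$, and at most $C|\lambda|^{\theta-1}$ on $|\lambda|\le1$. As $\theta>1/2$, it lies in $L^p$ for some $p\in(2,4]$.

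**(H2).** We have $\sqrt2\,\Delta_{km}(r)=\min_{|z|=1}\|u_k-ze^{ir\cdot}u_m\|_2$. By the triangle inequality,
$$\Delta_{mm}(r-r')\le\Delta_{km}(r)+\Delta_{km}(r').$$
Since $\varrho_{mm}$ is the characteristic function of an absolutely continuous law,
$$\Delta_{mm}(r)\ge c\min(|r|,1). \tag{18}$$
So for small $\varepsilon$ the set $\{\Delta_{km}\le\varepsilon\}$ has diameter at most $2\varepsilon/c$. Together with $\rho_{km}\in L^2\cap L^\infty$, this gives (H2). The same argument, with $z=\pm1$, gives (H2) whenever $n=1$.

**(H3).** The function $f_m$ is even and lies in every $L^q(\gamma)$. The explicit Laguerre coefficients in [LSW, §2.2] show that $\|f_m^{[2l]}\|_2$ is a constant times $\big|\binom{l-\nu/2-1}{l}\big|$ if $\nu>0$, and equals $1/(2l)$ if $\nu=0$. In both cases it is $O(1/l)$. Thus $f_m$ is regular for every $s<1$.

**The size of $\kappa$.** We use the Kato–Seiler–Simon inequality [Si, Theorem 4.1]:
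$$\|u(t)v(-i\partial_t)\|_{S_r}\le C\|u\|_r\|v\|_r,\qquad 2\le r<\infty .$$
The operator $\mathcal K$ is a finite sum of operators $B^*B$, where $(Bx)(t)=|w_m(t)|^{1/2}\langle x,h_m(t)e_i\rangle$. For each of these,
$$BB^*=2\pi|w_m|^{1/2}g'(-i\partial_t)|w_m|^{1/2}$$
for some function $0\le g'\le g$. Split $g'$ at $|\lambda|=1/T$, and use $\|\cdot\|_{S_q}\le\|\cdot\|_{S_2}$ on the low-frequency part. For $q\ge2$ this gives
$$\|\mathcal K\|_{S_q}\le C\Big(T^{1/q-1/2}\|g1_{|\lambda|>1/T}\|_q+\|g1_{|\lambda|\le1/T}\|_2\Big).$$
The last norm is $O(T^{1/2-\theta})$. Taking $q=3$ gives $\kappa\le Cr_T$. If $\theta>3/4$, then $g\in L^4$, and $q=4$ gives $\|\mathcal K\|_{S_4}^2\le CT^{-1/2}$. Part (c) now follows from (6).

**The covariance.** The function $R_{km}(r)=\mathbb E[f_k(Z_k(0))f_m(Z_m(r))]$ is $O(|\varrho_{km}(r)|^2)$ by Gebelein's inequality, hence integrable. By dominated convergence,
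$$(\Sigma_T)_{km}\to\int R_{km}(r)\,dr\int\phi(t_k-t)\phi(t_m-t)\,dt .$$
Part (a) follows from (7).

For (b), note that $f_m^{[2]}(Z_m)=\ell_m(|\zeta_m|^2-1)$. Here $\ell_m=\operatorname{Cov}(f_m(Z_m),|\zeta_m|^2)>0$, because $A$ is strictly increasing. The matrix $\Sigma_\infty$ dominates its second chaos part. By Plancherel's theorem, that part is $2\pi$ times the Gram matrix of the functions
$$(\lambda,t)\mapsto\ell_m|u_m(\lambda)|^2\phi(t_m-t).$$
These functions are nonzero, which settles $d=1$.

Distinct translates of a nonzero $L^2(\mathbb R)$ function are linearly independent, as the Fourier transform shows. Apply this to $\phi$ and to $v\mapsto|\widehat{\psi_R}(2^v)|^2$. If $f_X>0$ a.e. and the pairs $(j_m,t_m)$ are distinct, it follows that the functions above are linearly independent. ∎

## 5. Proof of Theorem 2

Let $d=1$. By stationarity take $t_1=0$. Drop the index $m$, and put $g_1=|u_1|^2$, extended by $0$ to negative frequencies. This is a probability density with characteristic function $\varrho$.

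**Reduction to the third moment.** It suffices to prove $|\mathbb EF^3|\ge cr_T$ for large $T$.

To see this, let $\chi$ be smooth and compactly supported, with $\chi=1$ on $[-1,1]$. Put $\varphi_R(x)=x^2\chi(x/R)$ and $H_R=x\varphi_R-\Sigma_T\varphi_R'$. Then $\mathbb EH_R(N)=0$. Apply (7) to $x^2-\varphi_R$, whose derivative is bounded by $Cx^2/R$. Since $\|F\|_4\le C$,
$$|\mathbb EF^3-\mathbb EH_R(F)|\le Cr_T/R .$$
For a large fixed $R$ we get $|\mathbb EH_R(F)-\mathbb EH_R(N)|\ge cr_T/2$. The function $H_R$ is smooth and compactly supported, with bounds uniform in $T$. So this difference is at most $C_R\min(d_{\rm Kol},d_{\mathcal H_2})(F,N)$.

**The three-point function.** We regard functions on $\mathbb R^2$ as functions of the standard complex Gaussian variable $\zeta$. For a centered radial $f\in L^4$, put $\ell(f)=\mathbb E[f(\zeta)(|\zeta|^2-1)]$ and
$$M_f(r,t)=\mathbb E[f(\zeta(0))f(\zeta(r))f(\zeta(t))]-2\ell(f)^3\operatorname{Re}\big[\varrho(r)\varrho(t-r)\varrho(-t)\big].$$
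The subtracted term is the three-point function of $\ell(f)(|\zeta|^2-1)$.

**Lemma 5.** There are absolute constants $C,\eta>0$ such that
$$\iint|M_f|\le C\|f\|_4^3\big(\|\varrho\|_2^4+B\cdot\operatorname{Leb}\{|\varrho|>\eta\}\big).$$
Here $B$ is a finite constant depending only on $g_1$, and $B\le4\pi\|g_1\|_\infty$ if $g_1$ is bounded.

*Proof.* Let $z_1,z_2,z_3$ be the three correlations in the definition of $M_f$.

*First suppose that all $|z_i|\le\eta$.* The joint density of the three variables, relative to the product measure, is an analytic $L^2$-valued function of $(z,\bar z)$ near $0$. For a small absolute $\eta$, the three-point function is therefore a power series in $(z,\bar z)$ whose terms have total modulus at most $C\|f\|_2^3$ at $|z_i|=\eta$.

Since $f$ is radial, the series is invariant under separate rotations of the three variables. So it contains only monomials $\prod z_i^{k_i}\bar z_i^{l_i}$ in which $k_i-l_i$ does not depend on $i$. It vanishes when two of the $z_i$ vanish, because one variable is then independent of the others. The coefficients of $z_1z_2z_3$ and its conjugate come only from the second chaos components, and equal $\ell(f)^3$. Every other monomial that occurs has some degree $k\ge4$ and modulus at most $\eta^{k-4}\sum_{i<j}|z_i|^2|z_j|^2$. This region therefore contributes at most $C\|f\|_2^3\|\varrho\|_2^4$.

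*Now suppose that some $|z_i|>\eta$.* By symmetry we may assume $|\varrho(r)|>\eta$. Let $\vartheta(r,t)$ be the norm of the projection of $\zeta(t)$ onto the complex span of $\zeta(0)$ and $\zeta(r)$. Gebelein's inequality, applied to both terms of $M_f$, gives $|M_f(r,t)|\le C\|f\|_4^3\,\vartheta(r,t)^2$. By Gram–Schmidt and Plancherel's theorem, for $r\ne0$,
$$\int\vartheta(r,t)^2dt=2\pi\int g_1^2(1+E_r)\,d\lambda,\qquad E_r(\lambda)=\frac{|e^{ir\lambda}-\varrho(r)|^2}{1-|\varrho(r)|^2},\qquad\int E_rg_1=1 .$$
Let $B$ be the supremum of the left side over $r\neq0$. The stated inequality follows, and $B\le4\pi\|g_1\|_\infty$.

It remains to show that $B<\infty$ in general. Since $g_1\in L^2$ is bounded on $[1,\infty)$, it suffices to bound $E_r$ on $[0,1]$ uniformly in $r$. Choose $L\ge1$ with $\int_0^Lg_1\ge\frac12$. For each $r$, some $\lambda'\in[0,L]$ has $E_r(\lambda')\le2$. By (18), $|e^{ir\lambda}-e^{ir\lambda'}|^2\le C(1-|\varrho(r)|^2)$ for all $\lambda\in[0,L]$. Thus $E_r\le C$ on $[0,L]$. ∎

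Lemma 5 and dominated convergence give
$$\mathbb EF^3=2\ell(f)^3\operatorname{Tr}\mathcal M^3+T^{-1/2}\Big(\int\phi^3\cdot\iint M_f+o(1)\Big). \tag{19}$$
Here $\mathcal M$ is the self-adjoint operator on $L^2((0,\infty);\mathbb C)$ defined by
$$\langle\mathcal Mx,x\rangle=\int w(t)\Big|\int e^{-it\lambda}\sqrt{g_1(\lambda)}\,x(\lambda)\,d\lambda\Big|^2dt .$$
Its kernel is $T^{1/2}\sqrt{g_1(\lambda)g_1(\lambda')}\,\widehat\phi(T(\lambda-\lambda'))$.

**Proof of (a).** Here $\mathcal M\ge0$. Also $\beta<1$, so $g_1(\lambda)\ge c\lambda^{\theta-1}$ near $0$. For $1\le k\le c'T$, with $c'$ small, let $x_k$ be the normalization of $g_1^{-1/2}1_{[k/T,(k+1)/T]}$. These vectors are orthonormal, and
$$\langle\mathcal Mx_k,x_k\rangle=\frac{T^{-3/2}\int\phi(t)\,\big|\int_0^1e^{it\lambda}d\lambda\big|^2dt}{\int_{k/T}^{(k+1)/T}g_1^{-1}\,d\lambda}\ge cT^{1/2-\theta}k^{\theta-1}.$$
By Jensen's inequality,
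$$\operatorname{Tr}\mathcal M^3\ge\sum_k\langle\mathcal Mx_k,x_k\rangle^3\ge cT^{3/2-3\theta}\sum_{k\le c'T}k^{3\theta-3}\ge cr_T .$$
Since $\ell(f)>0$ and $T^{-1/2}=o(r_T)$, (19) proves (a).

**Proof of (b).** Now $g_1\in L^3$. The kernel formula gives
$$T^{1/2}\operatorname{Tr}\mathcal M^3=\iint\widehat\phi(x)\widehat\phi(y)\widehat\phi(-x-y)\int g_1(\lambda)\,g_1\Big(\lambda-\frac xT\Big)g_1\Big(\lambda-\frac{x+y}T\Big)d\lambda\,dx\,dy .$$
By dominated convergence this tends to $4\pi^2\int\phi^3\int g_1^3$. Hence
$$T^{1/2}\,\mathbb EF^3\to\mathcal T(f)\int\phi^3,\qquad\mathcal T(f)=8\pi^2\ell(f)^3\int g_1^3+\iint M_f. \tag{20}$$
By Lemma 5 and polarization, $\mathcal T$ is a continuous cubic form on the centered radial functions in $L^4$.

Our $f$ is a positive multiple of $f_\nu=(|\zeta|^\nu-\mathbb E|\zeta|^\nu)/\nu$, where $f_0=\ln|\zeta|-\mathbb E\ln|\zeta|$. The map $\nu\mapsto f_\nu\in L^4$ is real analytic on $(-1/2,\infty)$, and hence so is $\mathcal T(f_\nu)$. At $\nu=2$ we have $M_f=0$, so $\mathcal T(f_2)>0$. The zeros of $\mathcal T(f_\nu)$ in $[0,\infty)$ therefore form a locally finite set. This proves (b).

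**Proof of (c).** Choose a compact interval $I\subset(0,\infty)$ on which $\widehat{\psi_R}(2^{j_1}\cdot)$ does not vanish. Every continuous probability density $g_1$ supported in $I$ arises from an admissible process with $\beta=1$: take $f_X(\lambda)=g_1(|\lambda|)/|\widehat{\psi_R}(2^{j_1}\lambda)|^2$ on $\pm I$, and $0$ elsewhere.

Fix one such density $g_0$, an interior point $\lambda_0$ of $I$, and a continuous compactly supported probability density $\chi$. For small $\varepsilon$ take
$$g_1(\lambda)=(1-\varepsilon)g_0(\lambda)+\varepsilon^{-2}\chi\big((\lambda-\lambda_0)/\varepsilon^3\big).$$
Then $\int g_1^3\ge c\varepsilon^{-3}$, whereas $\|\varrho\|_2^4+B\le C\varepsilon^{-2}$. Also $|\varrho|\le|\widehat{g_0}|+\varepsilon$, so $\operatorname{Leb}\{|\varrho|>\eta\}$ stays bounded as $\varepsilon\to0$. By Lemma 5,
$$\mathcal T(f_\nu)\ge c\varepsilon^{-3}-C\varepsilon^{-2},$$
which is positive for small $\varepsilon$. Now (20) proves (c). ∎

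**The case $\theta\le1/2$.** Here $\int g_1^2=\infty$. The second chaos alone gives
$$\operatorname{Var}F\ge\ell(f)^2\operatorname{Tr}\mathcal M^2=\ell(f)^2\int|\widehat\phi(x)|^2\int g_1(\lambda)g_1(\lambda-x/T)\,d\lambda\,dx ,$$
which tends to infinity by Fatou's lemma. So Theorem 1 covers the whole range of $\theta$ in which $F$ has bounded variance.

## References

[AK] T. Amaba, M. Kratz, *Regularization effects of time integration on Gaussian process functionals*, arXiv:2508.07665.

[HMP] R. Herry, D. Malicet, G. Poly, *Superconvergence phenomenon in Wiener chaoses*, Ann. Probab. 52 (2024).

[LNP] M. Ledoux, I. Nourdin, G. Peccati, *Stein's method, logarithmic Sobolev and transport inequalities*, Geom. Funct. Anal. 25 (2015).

[LSW] G.-R. Liu, Y.-C. Sheu, H.-T. Wu, *Gaussian approximation for the moving averaged modulus wavelet transform and its variants*, arXiv:2301.01540.

[MRZ] L. Maini, M. Rossi, G. Zheng, *Almost sure central limit theorems via chaos expansions and related results*, arXiv:2502.00759.

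[NN] I. Nourdin, D. Nualart, *The functional Breuer–Major theorem*, Probab. Theory Related Fields 176 (2020).

[NNP] I. Nourdin, D. Nualart, G. Peccati, *The Breuer–Major theorem in total variation: improved rates under minimal regularity*, arXiv:1907.05230.

[NP] I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.

[NPS] I. Nourdin, G. Peccati, Y. Swan, *Entropy and the fourth moment phenomenon*, arXiv:1304.1255.

[NPY] I. Nourdin, G. Peccati, X. Yang, *Multivariate normal approximation on the Wiener space: new bounds in the convex distance*, J. Theoret. Probab. 35 (2022).

[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[NZ] D. Nualart, H. Zhou, *Total variation estimates in the Breuer–Major theorem*, arXiv:1807.09707.

[PX] G. Pisier, Q. Xu, *Non-commutative martingale inequalities*, Comm. Math. Phys. 189 (1997).

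[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
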